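\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27truemm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\core}{cor}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\inv}{inv}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
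\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Goldfeld's Conjecture for Prime Twists on Average]{Goldfeld's Conjecture for Prime Twists of Elliptic Curves on Average over a Twist Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$ whose $2$-division field has Galois group $S_3$, for instance any curve with good supersingular reduction at $2$. We consider the twists $E^{m\ell}$, where $\ell\le X$ is a prime and $0<|m|\le M$, and let first $X$ and then $M$ tend to infinity. We prove that half of them have $2^\infty$-Selmer corank zero and half have corank one. Combined with the recent $2$-converse theorem, this gives Goldfeld's conjecture for integers that are prime up to a factor of arbitrarily slow growth. It also shows that, for every $\varepsilon>0$ and almost all $m$, the prime twists of $E^m$ of analytic rank at most one have upper density at least $1-\varepsilon$. No hypothesis on the conductor, the root number, the Selmer group or the Iwasawa invariants of $E$ is needed.
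\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\noindent
Let $E$ be an elliptic curve over $\Q$. For a non-zero integer $d$, let $E^d$ be the twist of $E$ by $\Q(\sqrt d)$, and put
\[
s(d):=\corank_{\Z_2}\sel_{2^\infty}(E^d/\Q).
\]
Goldfeld \cite{Gol79} predicted that half of the curves $E^d$ have analytic rank zero and half have analytic rank one. Smith \cite{Smi22,Smi25} proved this with $s(d)$ in place of the analytic rank. The $2$-converse theorem of the preprint \cite{OAI26a} (see also \cite{BT26}) states that, when $s(d)\le1$, the analytic and Mordell--Weil ranks of $E^d$ equal $s(d)$ and its Tate--Shafarevich group is finite. Together these results settle the conjecture.

They give no information on a set of $d$ of density zero, such as the primes. Here Silverman's conjecture (see \cite{KL17}) asks only for a supply of twists of rank zero and of positive rank. Sets of primes of positive density have been found for special curves by Kriz--Li \cite{KL17} and Barrera Salazar--Pacetti--Tornar\'ia \cite{BPT21}, among others. Most recently, Adachi \cite[Theorems 1.6 and 1.8]{Ada26} used a Kida-type formula for chromatic Selmer groups to find sets of primes $\ell$ of density $1/6$, $1/8$ or $1/12$ with $s(\ell)=1$. He assumes that $E$ is semistable and supersingular at $2$, with $\mu=0$ and small $\lambda$. The expected answer is the following.

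\begin{conj}\label{conj}
The primes $\ell$ with $s(\ell)\le1$ have density one.
\end{conj}

In this paper, we prove Conjecture \ref{conj} on average over the twist class of $E$, with the limit over the primes taken first. We do not prove it for any single curve.

We assume throughout that
\begin{equation}\label{eq:S3}
\gal(\Q(E[2])/\Q)\cong S_3.
\end{equation}
This holds for almost all elliptic curves ordered by height, and for all curves with good supersingular reduction at $2$ (cf.\ \cite[\S4.2]{Ada26}). For $i\ge0$, put
\[
P_i(M,X):=\frac{\sharp\{(m,\ell)\mid 0<|m|\le M,\ \ell\le X\text{ is prime},\ s(m\ell)=i\}}{2M\,\pi(X)}.
\]

\begin{thm}[Theorem \ref{thm:main}]\label{Main1}
For $i=0$ and $i=1$, we have
\[
\lim_{M\to\infty}\ \limsup_{X\to\infty}\ \Bigl|P_i(M,X)-\frac12\Bigr|=0.
\]
\end{thm}

By a diagonal argument, $P_i(M(X),X)\to1/2$ for every function $M(X)$ that tends to infinity sufficiently slowly. For individual curves we obtain the following.

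\begin{cor}[Corollary \ref{cor:main}]\label{Main2}
Let $\varepsilon>0$. For all $m$ outside a set of density zero, the primes $\ell$ with $s(m\ell)\le1$ have upper density at least $1-\varepsilon$.
\end{cor}

By \cite{OAI26a}, both statements remain true with the analytic rank or the Mordell--Weil rank in place of $s$. By the preprint \cite{OAI26b}, the twists with $s(m\ell)\le1$ satisfy the full Birch--Swinnerton-Dyer formula. The proofs below use neither preprint.

The bound $s\le\lambda$ used in \cite{Ada26} cannot give such results. Indeed, in the setting of \cite[Theorem 1.3]{Ada26}, every prime factor $q$ of $m$ with $\sharp\widetilde E_q(\F_q)$ even raises $\lambda$ by at least $2$.

To prove Theorem \ref{Main1}, we must control the $2^k$-Selmer group of $E^{m\ell}$ for all $k$. As a function of $\ell$, this group involves symbols in which $\ell$ occurs several times. The simplest is the spin of Friedlander--Iwaniec--Mazur--Rubin \cite{FIMR13}. We do not estimate these symbols. Instead we let $m$ run over the characters of a multiquadratic field with Galois group $G$. To a pair of $2$-Selmer classes we attach an element $\theta\in\F_2[G]$, which is given by a first or second descent over that field. If $\theta$ is generic, then for most characters the two classes are not both divisible, whatever the deeper symbols may be (Proposition \ref{prop:criterion}).

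In most cases the genericity of $\theta$ follows from Chebotarev's theorem. The remaining case is that of two classes ramified independently at $\ell$, where $\theta$ is itself built from spins. There we compare many values of $m$, show that the spins cancel in the differences, and use the subadditivity of analytic rank.

\begin{rem}
The congruences among twists by a group of quadratic characters are the basic tool of Smith \cite{Smi22}. Group rings are used to compare $L$-values of twists in Kriz--Nordentoft \cite{KN23}; see also \cite{BT26}. The functions in \S\ref{sec:poly} are non-classical polynomials in the sense of Tao--Ziegler \cite{TZ12}. Silent primes and the auxiliary primes of \S\ref{sec:selmer} come from Mazur--Rubin \cite{MR04,MR10}. Lemma \ref{lem:CT} is an equivariant form of Morgan's computation \cite[\S3]{Mor23}, which builds on work of Smith and Harpaz. From Smith's results we use only the tightness of the distribution of $\dim\sel_2(E^m/\Q)$.
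\end{rem}

\subsection*{Organization of the paper}
In \S\ref{sec:poly}, we study character values of elements of $\Z_2[G]$. In \S\ref{sec:selmer}, we apply this to Selmer groups. In \S\ref{sec:finite}, we prove the result for certain finite sets of values of $m$. In \S\ref{sec:average}, we cover almost all integers by such sets. An example is given in \S\ref{sec:example}.

\section{Character values of group ring elements}\label{sec:poly}

Let $G$ be an elementary abelian $2$-group with character group $\hG$. Put $R:=\Z_2[G]$, let $\fm$ be its maximal ideal, and let $I$ be the augmentation ideal of $\F_2[G]$. We fix an integer $\kappa\ge3$ and put $R_\kappa:=R/2^\kappa R$. We write $\be(x):=\exp(2\pi ix)$, and $\dens Z:=\sharp Z/\sharp\hG$ for $Z\subset\hG$.

\subsection{The bias}

\begin{dfn}
For $\theta=\sum_\gamma\theta_\gamma\gamma\in\F_2[G]$ and $j\ge1$, let $T_\theta(\psi_1,\dots,\psi_j)$ be the sum of the $\theta_\gamma$ over all $\gamma$ with $\psi_1(\gamma)=\dots=\psi_j(\gamma)=-1$. Then $T_\theta$ is a multilinear form on $\hG^j$. We put
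\[
\beta_j(\theta):=\EE_{\psi_1,\dots,\psi_j\in\hG}(-1)^{T_\theta(\psi_1,\dots,\psi_j)}\in[0,1],\qquad
\beta(\theta):=\max_{1\le j\le\kappa}\beta_j(\theta).
\]
\end{dfn}

These numbers do not depend on the coefficient $\theta_1$.

\begin{lem}\label{lem:bias}
\begin{enumerate}
\item We have $\beta_j(\theta)\beta_j(\theta')\le\beta_j(\theta+\theta')$.
\item The mean of $\beta(\theta)$ over $\theta\in\F_2[G]$ is at most $2^{\kappa+1}/\sharp G$.
\end{enumerate}
\end{lem}

\begin{proof}
Lovett \cite{Lov19} proved that the bias of a sum of two multilinear forms is at least the product of their biases. This is (1). If $\psi_1,\dots,\psi_j$ are linearly independent, then $T_\theta(\psi_1,\dots,\psi_j)$ is a non-zero linear function of $\theta$. They are dependent with probability at most $2^j/\sharp G$. Summing over $j\le\kappa$ gives (2).
\end{proof}

\begin{lem}\label{lem:digits}
Let $\theta,\varphi_1,\dots,\varphi_t\in R$, $k\le\kappa$ and $Z\subset\hG$. Suppose that, for each $1\le j\le k$, the residue $\chi(\theta)\bmod2^{j+1}$ for $\chi\in Z$ is a function $f_j$ of the residues $\chi(\varphi_i)\bmod2^j$. Then
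\[
\dens Z\le2^{-k}+\kappa\,2^{\kappa(t+1)}\beta(\theta\bmod2)^{2^{-\kappa}}.
\]
\end{lem}

\begin{proof}
For $\theta'\in R$ with $\theta'\equiv\theta\pmod 2$, we have
\[
\sum_{J\subset\{1,\dots,j\}}(-1)^{\sharp J}\Bigl(\chi\prod_{i\in J}\psi_i\Bigr)(\theta')
=\sum_\gamma\theta'_\gamma\chi(\gamma)\prod_{i=1}^j(1-\psi_i(\gamma))
\equiv2^jT_\theta(\psi_1,\dots,\psi_j)\pmod{2^{j+1}}.
\]
Hence $j$ applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:gowers}
\bigl|\EE_\chi\,\be(\chi(\theta')/2^{j+1})\bigr|\le\beta_j(\theta\bmod 2)^{2^{-j}}.
\end{equation}
Extend the functions $f_j$ arbitrarily to all tuples of residues. Let $Z_0:=\hG$, and let $Z_j$ be the set of $\chi\in Z_{j-1}$ with $\chi(\theta)\equiv f_j\pmod{2^{j+1}}$. Then $Z\subset Z_k$ and
\[
2\dens Z_j\le\dens Z_{j-1}+\bigl|\EE_\chi\mathbf1_{Z_{j-1}}(\chi)\,\be((\chi(\theta)-f_j)/2^{j+1})\bigr|.
\]
The function $\mathbf1_{Z_{j-1}}\be(-f_j/2^{j+1})$ depends only on $\chi(\theta)$ and the $\chi(\varphi_i)$ modulo $2^j$. Expand it in the characters of $(\Z/2^j)^{t+1}$. The last term is then bounded by $2^{j(t+1)}$ terms of the form \eqref{eq:gowers}. Induction on $j$ gives the assertion.
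\end{proof}

\begin{lem}\label{lem:quotient}
Let $\varphi_1,\dots,\varphi_t\in I$ and $n\ge1$. If $\sharp G$ is large enough in terms of $t$ and $n$, then $G$ has a quotient $G'$ of order $2^n$ such that all $\varphi_i$ vanish in $\F_2[G']$.
\end{lem}

\begin{proof}
Lift the $\varphi_i$ to $R$, and colour $\chi\in\hG$ by the residues $\chi(\varphi_i)\bmod2^{n+1}$. By Hilbert's cube lemma for $\F_2$-vector spaces, there is a monochromatic coset $\chi_0\widehat{G'}$ of size $2^n$. Twisting the lifts by $\chi_0$, we may assume that $\chi_0=1$. Fourier inversion on $G'$ shows that the image of $\varphi_i$ in $\F_2[G']$ is a constant. Its augmentation is zero, so it vanishes.
\end{proof}

\subsection{Kernels of bilinear forms}

\begin{prop}\label{prop:matrix}
Let $U$ and $H$ be free $R_\kappa$-modules of rank $g$, and let $B\colon U\times H\to R_\kappa$ be bilinear. Let $x\in U\setminus\fm U$ and $y\in H\setminus\fm H$. Let $Z$ be the set of $\chi\in\hG$ for which there are $x_\chi\in x+\fm U$ and $y_\chi\in y+\fm H$ with
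\[
\chi(B(x_\chi,H))=\chi(B(U,y_\chi))=0.
\]
Define $\theta\in\F_2[G]$ in one of the following ways.
\begin{enumerate}
\item[(i)] $\theta:=B(x,y)\bmod2$.
\item[(ii)] $\theta:=\frac12B(x,y)\bmod2$, provided that $B(x,H)$ and $B(U,y)$ lie in $2R_\kappa$.
\end{enumerate}
Then $\dens Z\le2^{2-\kappa}+\kappa\,2^{\kappa g^2}\beta(\theta)^{2^{-\kappa}}$.
\end{prop}

\begin{proof}
Extend $x$ and $y$ to bases. Lift the matrix of $B$, with columns indexed by the basis of $U$, to $R$. Write it as
\[
\begin{pmatrix}\theta&b\\c&D\end{pmatrix}\ \text{in case (i)},\qquad
\begin{pmatrix}2\theta&2b\\2c&D\end{pmatrix}\ \text{in case (ii)}.
\]
Put $D':=2D$ in case (i) and $D':=D$ in case (ii). Let $\chi\in Z$. After scaling, the coordinates of $x_\chi$ and $y_\chi$ specialize to $(1,2u)$ and $(1,2v)$. In both cases we obtain
\[
\chi(\theta)+2\chi(b)u\equiv0,\qquad\chi(c)+\chi(D')u\equiv0,\qquad\chi(b)+v\chi(D')\equiv0\pmod{2^{\kappa-1}}.
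\]
Let $j\le\kappa-2$. Choose a solution $v_0$ of the third congruence modulo $2^j$ that depends only on $\chi(b)$ and $\chi(D')$ modulo $2^j$. Then
\[
\chi(b)u\equiv-v_0\chi(D')u\equiv v_0\chi(c)\pmod{2^j},
\]
and so $\chi(\theta)\equiv-2v_0\chi(c)\pmod{2^{j+1}}$. Now apply Lemma \ref{lem:digits} with $k=\kappa-2$, taking for the $\varphi_i$ the $g^2-1$ entries of $b$, $c$ and $D'$.
\end{proof}

\section{Selmer groups over multiquadratic fields}\label{sec:selmer}

\subsection{Local conditions}

Put $V:=E[2]$, with Weil pairing $e_2\colon V\times V\to\F_2$. We identify $A[2]$ with $V$ for every quadratic twist $A$ of $E$. Let $S$ consist of $\infty$, $2$ and the bad primes of $E$. For a prime $q\notin S$, put $h(q):=\dim\widetilde E_q(\F_q)[2]$, and call $q$ \emph{silent} if $h(q)=0$.

Let $K$ be $\Q$ or a multiquadratic field. Then $V^{G_K}=0$. For a place $w$ of $K$, let $\cL_w(d)\subset H^1(K_w,V)$ be the Kummer image of $E^d$. It is its own annihilator under the local Tate pairing $\langle\,,\rangle_w$. For a finite set $P$ of places of $\Q$, we write $\langle\,,\rangle_P$ for the sum of these pairings over the places above $P$.

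Suppose that $w$ lies above $q\notin S$, and let $\sigma$ be a Frobenius element at $w$. For $c\in H^1(K_w,V)$, let $\ram_wc\in V^\sigma$ be the value of $c$ on a generator of tame inertia. We use the following facts; for (L1) and (L2), see \cite[\S2]{MR10}.
\begin{itemize}
\item[(L1)] If $q$ is silent, then $H^1(K_w,V)=0$.
\item[(L2)] If $w(d)$ is even, then $\cL_w(d)=H^1_\ur(K_w,V)$. If $w(d)$ is odd, then $\ram_w$ is injective on $\cL_w(d)$.
\item[(L3)] If $c'$ is unramified, then $\langle c,c'\rangle_w=e_2(\ram_wc,c'(\sigma))$.
\item[(L4)] If $h(q)=2$, $w(d)$ is odd and $u$ is a non-square unit, then $\cL_w(d)\cap\cL_w(du)=0$.
\end{itemize}
Fact (L3) is the usual formula for the tame pairing. For (L4), note that $\cL_w(d)$ consists of the Kummer classes $\delta_d(T)$ with $T\in V$, that $\ram_w\delta_d(T)=T$, and that $\delta_{du}(T)-\delta_d(T)$ is the unramified homomorphism $\sigma\mapsto T$.

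A \emph{twist datum} is a family $(d_v)$ of classes in $\Q_v^\times/\Q_v^{\times2}$, almost all of them units. An integer $d$ gives a twist datum. Let $\sel(K)\subset H^1(K,V)$ be the group defined by the conditions $\cL_w(d_v)$. For disjoint finite sets of primes $\Omega$ and $P$, let $\sel^\Omega_P(K)$ be obtained by imposing no condition above $\Omega$ and the zero condition above $P$. Empty sets are omitted.

\begin{dfn}
A multiquadratic field $K$ is \emph{admissible} for $(d_v)$ if it is ramified only at silent primes, and splits completely at $S$ and at every non-silent prime $q$ for which $d_q$ has odd valuation.
\end{dfn}

Let $K$ be admissible and put $G:=\gal(K/\Q)$. By (L1) and (L2), twisting the datum by $\chi\in\hG$ does not change any local condition.

\begin{lem}\label{lem:free}
Suppose that the primes in $\Omega\cup P$ lie outside $S$ and split completely in $K$.
\begin{enumerate}
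\item Restriction induces an isomorphism $\sel^\Omega_P(\Q)\cong\sel^\Omega_P(K)^G$.
\item Suppose that $h=2$ on $P$ and $\sel_P(\Q)=0$. Then $\sel^P(K)$ is free of rank $2\sharp P$ over $\F_2[G]$, and corestriction identifies $\sel^P(K)/I\sel^P(K)$ with $\sel^P(\Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $V^{G_K}=0$, we have $H^1(\Q,V)=H^1(K,V)^G$. At a place which is neither split in $K$ nor silent, $K$ is unramified and the local condition is the unramified one. This proves (1).

In (2), we have $\sel_P(K)=0$ by (1), since $G$ is a $2$-group. By Poitou--Tate duality, the image of $\sel^P(K)$ in $\bigoplus_{w\mid P}H^1(K_w,V)$ is its own annihilator. Thus $\dim\sel^P(K)=2\sharp P\cdot\sharp G$, and likewise $\dim\sel^P(\Q)=2\sharp P$. A module whose socle has dimension $2\sharp P$ embeds in $\F_2[G]^{2\sharp P}$, so $\sel^P(K)$ is free. For a free module, the norm identifies the coinvariants with the invariants.
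\end{proof}

For each prime $v$ that splits completely in $K$, we choose a place $w_v$ above it. This identifies $\bigoplus_{w\mid v}H^1(K_w,V)$ with $H^1(\Q_v,V)\otimes\F_2[G]$, in such a way that $c\otimes1$ is supported at $w_v$.

\subsection{A bound for simultaneous divisibility}

Put
\[
\cE:=H^1(\gal(\Q(E[2^\infty])/\Q),V)\subset H^1(\Q,V).
\]
This group is finite, and its elements are unramified outside $S$.

Let $A=E^d$, and let $K$ be admissible for $d$. For all $\chi\in\hG$, we have $\sel_{2^\infty}(A^\chi/\Q)[2]=\sel(\Q)$. For $a,b\in\sel(\Q)$, let $Z(a,b)$ be the set of $\chi$ such that both $a$ and $b$ lie in the maximal divisible subgroup of $\sel_{2^\infty}(A^\chi/\Q)$.

We recall the Cassels--Tate pairing $\CT$ on $\sel(K)$ from \cite[\S12.2]{PS99}. Given cocycles $x$ and $y$, choose $\rho\in C^1(K,A[4])$ with $2\rho=x$, and $\epsilon\in C^2(K,\overline\Q^\times)$ with $d\epsilon=d\rho\cup y$. For each $w$, choose a local cocycle $\rho_w$ in the Kummer image for $A[4]$ with $2\rho_w=x$. Then
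\begin{equation}\label{eq:CT}
\CT(x,y)=\sum_w\inv_w\bigl((\rho-\rho_w)\cup y-\epsilon\bigr)\in\tfrac12\Z/\Z=\F_2.
\end{equation}

\begin{prop}\label{prop:criterion}
Let $\Omega$ be a finite set of primes outside $S$ that split completely in $K$, and assume that $\sel^\Omega(\Q)\cap\cE=0$. Let $a,b\in\sel(\Q)$ be non-zero. Define $\theta\in\F_2[G]$ in one of the following ways.
\begin{enumerate}
\item[(i)] For $\tilde b\in\sel^\Omega(K)$ with $\core\tilde b=b$, put
$\theta:=\sum_{\gamma\in G}\sum_{v\in\Omega}\langle a,\gamma\tilde b\rangle_{w_v}\,\gamma$.
\item[(ii)] For $\tilde a,\tilde b\in\sel(K)$ with $\core\tilde a=a$ and $\core\tilde b=b$, put
$\theta:=\sum_{\gamma\in G}\CT(\tilde a,\gamma\tilde b)\,\gamma$.
\end{enumerate}
Then
\[
\dens Z(a,b)\le2^{2-\kappa}+C\beta(\theta)^{2^{-\kappa}},
\]
where $C$ depends only on $\kappa$ and on an upper bound for $\dim\sel^\Omega(\Q)$.
\end{prop}

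\begin{proof}
The field $K(A[2^\kappa])$ lies in $F:=K(\sqrt d,E[2^\infty])$, and $\gal(F/\Q(E[2^\infty]))$ is central in $\gal(F/\Q)$. Since $V^{G_\Q}=0$, a class in $H^1(\Q,V)$ which dies over $K(A[2^\kappa])$ belongs to $\cE$. By Chebotarev's theorem, there is therefore a set $P$ of at most $\dim\sel^\Omega(\Q)$ primes outside $S\cup\Omega$, prime to $d$ and split in $K(A[2^\kappa])$, such that $\sel^\Omega_P(\Q)=0$. By Lemma \ref{lem:free}, also $\sel^\Omega_P(K)=0$.

Let $U\subset H^1(K,A[2^\kappa])$ be the $2^\kappa$-Selmer group with no condition above $P$, and put
\[
H:=\bigoplus_{w\mid P}H^1_\ur(K_w,A[2^\kappa]),\qquad g:=2\sharp P.
\]
The module $H$ is free of rank $g$ over $R_\kappa$. We have $U[2]=\sel^P(K)$. Thus the socle of $U$ has dimension $g$, and localization above $P$ is injective on $U$. Poitou--Tate duality gives $\sharp U=(\sharp R_\kappa)^g$. As $R_\kappa$ is self-injective with simple socle, $U$ is also free of rank $g$. Define
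\[
B(x,y):=\sum_{\gamma\in G}\langle x,\gamma y\rangle_P\,\gamma\in R_\kappa\qquad(x\in U,\ y\in H).
\]
This form is $R_\kappa$-bilinear. With $N_\chi:=\sum_\gamma\chi(\gamma)\gamma$, it satisfies
\[
\chi(B(x,y))=\langle N_\chi x,y\rangle_P=\langle x,N_\chi y\rangle_P.
\]

Denote by a bar the maps induced by $2^{\kappa-1}\colon A[2^\kappa]\to V$. The map $x\mapsto\bar x$ identifies $U/2U$ with $\sel^P(K)$, and $x\mapsto\core\bar x$ identifies $U/\fm U$ with $\sel^P(\Q)$. The analogous statements hold for $H$. Let $x\in U$ and $y\in H$ be any elements with $\core\bar x=a$ and $\core\bar y=b_P$, where $b_P\ne0$ is the localization of $b$.

Let $\chi\in Z(a,b)$. Choose $a',b'\in\sel_{2^\kappa}(A^\chi/\Q)$ which map to $a$ and $b$. Their restrictions to $K$ lie in the $\chi$-eigenspace of $U$ and are unramified above $P$. By freeness, we may write $a'=N_\chi x_\chi$ and $b'_P=N_\chi y_\chi$. Then $x_\chi\in x+\fm U$ and $y_\chi\in y+\fm H$. We have $\langle a',H\rangle_P=0$ because $a'$ is unramified above $P$, and $\langle U,b'\rangle_P=0$ by global reciprocity. Hence $Z(a,b)$ lies in the set $Z$ of Proposition \ref{prop:matrix}. It remains to choose $x$ and $y$.

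In case (i), take $\bar y=\tilde b_P$. Since $\sel^\Omega_P(K)=0$, the map $\sel^P(K)\to\bigoplus_{w\mid\Omega}\cL_w(d)$ is surjective by duality. Altering $\bar x$ by an element of $I\sel^P(K)$, we may thus arrange that $\bar x_v=a_v\otimes1$ for all $v\in\Omega$. Reciprocity gives $\langle\bar x,\gamma\tilde b\rangle_P=\langle\bar x,\gamma\tilde b\rangle_\Omega$, so $B(x,y)\equiv\theta\pmod2$.

In case (ii), take $\bar x=\tilde a$ and $\bar y=\tilde b_P$. Then $B(x,H)\subset2R_\kappa$ because $\tilde a$ is unramified above $P$, and $B(U,y)\subset2R_\kappa$ by reciprocity. In \eqref{eq:CT}, take for $\rho$ a cocycle representing the image of $x$ in $H^1(K,A[4])$, with $\epsilon=0$ and $\rho_w=\rho$ for $w\nmid P$. For $w\mid P$, the cocycle $\rho_w$ is unramified and so pairs trivially with $H$. This gives $B(x,y)\equiv2\theta\pmod4$.

In both cases the assertion follows from Proposition \ref{prop:matrix}.
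\end{proof}

\subsection{Variation of the Cassels--Tate pairing}\label{subsec:CT}

Let $K$ be a multiquadratic field unramified at $S$, and let $\cK\supset K$ be the compositum of $\Q(V)$ with a multiquadratic field. Let $W\subset H^1(K,V)$ be a finite $\gal(K/\Q)$-submodule, and let $L/\cK$ be the extension that it cuts out. Then $L/\Q$ is Galois, and evaluation gives
\begin{equation}\label{eq:kummer}
\gal(L/\cK)\cong\Hom(W,V).
\end{equation}
Indeed, $H^1(\gal(\cK/K),V)=0$, because $\gal(\cK/K)$ has a normal subgroup of order $3$ without fixed vectors. So $W$ injects into $\Hom_{G_K}(\gal(L/\cK),V)$. Moreover $K\cap\Q(V)=\Q$, so $V$ is absolutely irreducible over $K$ by \eqref{eq:S3}. Hence the $G_K$-submodule $\gal(L/\cK)$ of $\Hom(W,V)$ is isomorphic to $V^k$ with $k\ge\dim W$.

From now on, probabilities refer to a uniformly chosen prime $\ell\le X$ together with a random place of $\overline\Q$ above it. We denote its Frobenius element by $\sigma$, and we always pass to the upper limit as $X\to\infty$. By Chebotarev's theorem, $\sigma$ is equidistributed in every fixed finite quotient of $G_\Q$.

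\begin{lem}\label{lem:CT}
Let $A$ be a quadratic twist of $E$, let $K'\subset K$ have Galois group $G'$, and let $\sigma_1\in\gal(L/K)$. Let $\tilde a,\tilde b\in H^1(K',V)$ restrict into $W$ and generate a free $\F_2[G']$-module of rank two. Suppose that, whenever $\sigma|_L=\sigma_1$, both classes lie in $\sel_2(A^\ell/K')$ and are trivial above $\ell$. Let $\CT_\ell$ be the Cassels--Tate pairing of $A^\ell/K'$. Then, conditionally on $\sigma|_L=\sigma_1$, the element
\[
\sum_{\gamma\in G'}\CT_\ell(\tilde a,\gamma\tilde b)\,\gamma
\]
is equidistributed in $\F_2[G']$.
\end{lem}

\begin{proof}
Let $x$ and $y$ be cocycles representing $\tilde a$ and a non-zero element of $\F_2[G']\tilde b$. It suffices to show that $\CT_\ell(x,y)$ is equidistributed in $\F_2$.

The class of $x\cup y$ is everywhere locally trivial, so $x\cup y=d\nu$ with $\nu\in C^1(K',\F_2)$. Choose $\rho$ and $\epsilon$ for the curve $A$ as in \eqref{eq:CT}. Let $\eta\colon G_{K'}\to\F_2$ be the character of $\sqrt\ell$. Identify $A^\ell[4]$ with $A[4]$ as a group. Then the differential of $\rho$ for $A^\ell$ is $d\rho+\eta\cup x$, so for $A^\ell$ we may use $\rho$ and $\epsilon+\eta\cup\nu$.

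Fix a finite set of places containing those above $S$ and the bad places of $A$, outside which $\rho$, $y$, $\nu$, $\epsilon$ are unramified and $\epsilon$ takes unit values. The terms of \eqref{eq:CT} at these places depend only on $\ell$ modulo a fixed integer. The terms at the other places $w\nmid\ell$ vanish.

Let $w\mid\ell$. Write $x=dT_w$ locally with $T_w\in V$, and choose $T'\in A[4]$ with $2T'=T_w$. We take for $\rho_w$ the coboundary $dT'+\eta\cup T_w$ of $T'$ in $A^\ell[4]$. The cocycle $(\rho-dT')\cup y-\epsilon$ is unramified with unit values, so the local term is $\inv_w(\eta\cup(\nu+T_w\cup y))$. Here $\nu+T_w\cup y$ is an unramified homomorphism and $\eta$ is ramified. Therefore
\begin{equation}\label{eq:variation}
\CT_\ell(x,y)=c(\ell)+\sum_{w\mid\ell}\bigl(\nu(\sigma_w)+e_2(T_w,y(\sigma_w))\bigr),
\end{equation}
where $c(\ell)$ is periodic, and the $\sigma_w$ are the conjugates of $\sigma$ by fixed lifts of the elements of $G'$. We may choose $T_w$ to depend only on $\sigma_w|_L$.

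Let $\tau$ be the commutator of two elements $\tau_1,\tau_2\in G_\cK$. It is trivial on $L$ and on all abelian extensions of $\Q$. From $d\nu=x\cup y$ we get
\[
\nu(\tau\sigma)-\nu(\sigma)=\nu(\tau)=e_2(x(\tau_1),y(\tau_2))+e_2(x(\tau_2),y(\tau_1)),
\]
and similarly for the conjugates. So replacing $\sigma$ by $\tau\sigma$ changes \eqref{eq:variation} by
\[
\sum_{\gamma\in G'}\bigl(e_2(\gamma x(\tau_1),\gamma y(\tau_2))+e_2(\gamma x(\tau_2),\gamma y(\tau_1))\bigr).
\]
By \eqref{eq:kummer}, we can choose $\tau_1$ to kill every $\gamma y$ and every $\gamma x$ with $\gamma\ne1$, but not $x$. We can then choose $\tau_2$ with $e_2(x(\tau_1),y(\tau_2))=1$. The sum equals $1$, which proves the assertion.
\end{proof}

\section{Prime twists of a finite set of curves}\label{sec:finite}

For a non-zero integer $d$, let $\Sigma(d)$ be the union of $S$ and the set of non-silent primes dividing $d$. Let $r(d,u)$ be the dimension of $\sel(\Q)$ for the twist datum which is $du$ on $\Sigma(d)$ and $1$ elsewhere. In particular, $r(d,1)=\dim\sel_2(E^d/\Q)$.

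\begin{dfn}\label{def:config}
A \emph{$(t,n)$-configuration} consists of an integer $d$ and the following data, where $\Sigma:=\Sigma(d)$.
\begin{enumerate}
\item A set $Q_0$ of $t$ primes with $h=2$ that divide $d$ exactly once. We require that every non-zero class in $\cE$ is non-zero at some prime of $\Sigma\setminus(S\cup Q_0)$ that divides $d$ exactly once.
\item A set $\cN$ of $2^t$ silent primes which have the same square classes on $\Sigma\setminus Q_0$ and pairwise distinct tuples of Legendre symbols on $Q_0$.
\item A field $K$ of degree $2^n$ that is admissible for $d$ and splits completely at $\Sigma$.
\end{enumerate}
Its \emph{members} are the $2^{t+n}$ twists $m=dN\chi$, indexed by $N\in\cN$ and $\chi\in\hG$.
\end{dfn}

\begin{thm}\label{thm:finite}
For every $r\ge0$ and $\varepsilon>0$, there are $t$ and $n$ with the following property. If $m$ is a uniformly chosen member of a $(t,n)$-configuration, then
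\[
\Pr\bigl(r(m,\ell)\le r\text{ and }s(m\ell)\ge2\bigr)\le\varepsilon.
\]
\end{thm}

The proof occupies this section. We choose $\kappa$, $t$, $n_2$, $n_1$, $n$ in this order, each large in terms of $r$, $\varepsilon$ and the earlier ones. We write $o(1)$ for a quantity that tends to zero as $n_2\to\infty$, uniformly in the configuration and in $n_1\ge n_2$.

\subsection{A reduction}

Let $\cK$ be generated over $K(V)$ by $\sqrt{-1}$ and the square roots of the primes in $\Sigma$. It suffices to prove the bound conditionally on $\sigma|_\cK=\sigma_0$, for each $\sigma_0$. This fixes the square classes of $\ell$ on $\Sigma$. So for each $N\in\cN$ it fixes the twist datum that defines $r(dN,\ell)$. These data agree outside $Q_0$, and $\sel^\Omega_P$ will refer to any one of them when $\Omega\cup P\supset Q_0$.

We may assume that $r(dN,\ell)\le r$ for some $N$, so that $\dim\sel_{Q_0}(\Q)\le r$. No non-zero class in $H^1(\Q,V)$ dies over $K(V)$. We can therefore add to $Q_0$ at most $r$ primes outside $\Sigma$, split in $K(V)$, to obtain a set $Q$ with $\sel_Q(\Q)=0$. Put
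\[
W_0:=\sel^Q(\Q),\qquad W:=\sel^Q(K).
\]
By Lemma \ref{lem:free}, $W$ is free and $\dim W_0\le2(r+t)$. Choose a linear section $\iota\colon W_0\to W$ of the corestriction.

For $c\in W_0$ and $v\in Q$, the coordinates of $\iota(c)_v-c_v\otimes1$ lie in $I$. Apply Lemma \ref{lem:quotient} to these coordinates and to $\sigma_0|_K-1$. We obtain a quotient $G_1$ of order $2^{n_1}$ in which they all vanish. It suffices to treat each coset of $\widehat{G_1}$ in $\hG$ separately. A representative of the coset can be absorbed into $d$, since it is a product of silent primes and a square on $\Sigma$.

We may thus replace $G$ by $G_1$, $K$ by the corresponding subfield, $W$ by the group $\sel^Q$ of that subfield, and $\iota$ by its corestriction. We keep the field $\cK$. Now $\sharp G=2^{n_1}$, the prime $\ell$ splits completely in $K$, and
\begin{equation}\label{eq:constant}
W=\bigoplus_{\gamma\in G}\gamma\,\iota(W_0),\qquad\iota(c)_v=c_v\otimes1\quad(c\in W_0,\ v\in Q).
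\end{equation}
Let $L$ be as in \S\ref{subsec:CT}, and let $w_\ell$ be the place of $K$ below the chosen place of $\overline\Q$. For $T\in V^\sigma$ and $c\in W_0$, put
\[
\lambda_T(c):=\sum_{\gamma\in G}e_2\bigl(T,(\gamma\iota(c))(\sigma)\bigr)\,\gamma\in\F_2[G].
\]
Fix a basis $T_1,T_2$ of $V$, and put $\delta:=2^{-n_1/4}$.

\begin{lem}\label{lem:generic}
The following hold with probability at least $1-2^{-t/2}-o(1)$.
\begin{enumerate}
\item $\beta(\lambda_T(c))\le\delta^2$ for all non-zero $T\in V^\sigma$ and all non-zero $c\in W_0$.
\item If $h(\ell)=2$, then $\beta(\lambda_{T_1}(c_1)+\lambda_{T_2}(c_2))\le\delta^2$ for all non-zero $(c_1,c_2)\in W_0^2$.
\item If $h(\ell)=2$, then every $a\in\sel^{Q_0\cup\{\ell\}}(\Q)$ with $\ram_\ell a=T_1$ is non-zero at more than $t/8$ primes of $Q_0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:kummer} and \eqref{eq:constant}, each element in (1) and (2) is equidistributed in $\F_2[G]$. Their number is bounded in terms of $r$ and $t$. So (1) and (2) follow from Lemma \ref{lem:bias} (2) and Markov's inequality.

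Suppose that a class $a$ as in (3) vanishes on $Q_0\setminus J$, where $\sharp J\le t/8$. By duality, $\dim\sel^{Q_0}(\Q)\ge2t$. Hence the classes $c\in\sel^{Q_0}(\Q)$ that vanish on $J$ form a space of dimension at least $2t-4\sharp J\ge3t/2$. For each of them, reciprocity and (L3) give $e_2(T_1,c(\sigma))=0$. By \eqref{eq:kummer}, this has probability at most $2^{-3t/2}$. There are at most $2^t$ sets $J$.
\end{proof}

\subsection{A proof of Theorem \ref{thm:finite}}

For $N\in\cN$, put $A_N:=E^{dN\ell}$ and $S_N:=\sel_2(A_N/\Q)$. The field $K$ is admissible for $dN\ell$. By (L2), the kernel of $\ram_\ell$ on $S_N$ consists of classes in $W_0$ that are trivial at $\ell$. In particular,
\[
\dim S_N\le r(dN,\ell)+2.
\]
For a plane $\Pi\subset S_N$ with basis $a,b$, put $z_N(\Pi):=\dens Z(a,b)$. If $s(dN\chi\ell)\ge2$, then $\chi\in Z(a,b)$ for some plane. So the probability in the theorem is at most
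\begin{equation}\label{eq:union}
4^{r+2}\,\EE_{N,\ell}\max_{\Pi\subset S_N}z_N(\Pi).
\end{equation}

Definition \ref{def:config} (1) and (L2) show that $\sel^{Q\cup\{\ell\}}(\Q)\cap\cE=0$. Thus Proposition \ref{prop:criterion} applies to $A_N$ for every $\Omega\subset Q\cup\{\ell\}$, with a constant $C$ depending only on $\kappa$, $r$ and $t$. We separate the planes according to $\dim\ram_\ell\Pi$.

\smallskip\noindent
\emph{Planes with $\ram_\ell\Pi=0$.}
Fix $N$ and a plane $\Pi=\langle a,b\rangle\subset W_0$, and condition on $\sigma|_L$. This determines whether $\Pi\subset S_N$. Suppose that it is.

By \eqref{eq:constant}, $\iota(a)$ and $\iota(b)$ satisfy the local conditions of $A_N$ away from $\ell$. Their localizations at $\ell$ depend only on $\sigma|_L$. They have coordinates in $I$, since $a$ and $b$ are trivial at $\ell$. By Lemma \ref{lem:quotient}, there is a subfield $K'\subset K$ of degree $2^{n_2}$ such that the corestrictions $\tilde a,\tilde b$ of $\iota(a),\iota(b)$ to $K'$ are trivial above $\ell$. They lie in $\sel_2(A_N^\chi/K')$ for all $\chi\in\hG$. By Lemma \ref{lem:free}, they generate a free module of rank two.

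On each coset $\chi\widehat{G'}$, apply Proposition \ref{prop:criterion} (ii) to $A_N^\chi$ and $K'$. The element $\theta$ is equidistributed by Lemma \ref{lem:CT}. By Lemma \ref{lem:bias} (2) and Jensen's inequality, the mean of $C\beta(\theta)^{2^{-\kappa}}$ is $o(1)$. The number of planes in $W_0$ is bounded in terms of $r$ and $t$. So the maximum of $z_N(\Pi)$ over planes of this type exceeds $2^{2-\kappa}$ by an amount whose mean is $o(1)$.

\smallskip
For the other planes, we fix a prime $\ell$ that satisfies the conclusions of Lemma \ref{lem:generic}.

\smallskip\noindent
\emph{Planes with $\dim\ram_\ell\Pi=1$.}
Choose a basis with $\ram_\ell a=T\ne0$ and $\ram_\ell b=0$. Apply Proposition \ref{prop:criterion} (i) with $\Omega=\{\ell\}$ and $\tilde b=\iota(b)$, which is allowed by \eqref{eq:constant}. By (L3), we have $\theta=\lambda_T(b)$. Hence $z_N(\Pi)\le2^{2-\kappa}+o(1)$.

\smallskip\noindent
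\emph{Planes with $\ram_\ell\Pi=V$.}
Here $h(\ell)=2$. Since $\sel_Q(K)=0$, duality provides a class $\xi\in\sel^{Q\cup\{\ell\}}(K)$ which has $\ram_{w_\ell}\xi=T_2$ and is unramified at the other places above $\ell$. We use the same $\xi$ for all $N$.

Let $a,b$ be the basis of $\Pi$ with $\ram_\ell a=T_1$ and $\ram_\ell b=T_2$. Then $b-\core\xi\in W_0$. Let $\theta(N,\Pi)$ be the element of Proposition \ref{prop:criterion} (i) for
\[
\Omega=Q\cup\{\ell\},\qquad\tilde b=\xi+\iota(b-\core\xi).
\]
It involves the unknown values $\langle a,\gamma\xi\rangle_{w_\ell}$.

Let $(N',\Pi')$ be a second such pair, with basis $a',b'$, and suppose that $N/N'$ is a square in $\Q_\ell$. Then $a_\ell=a'_\ell$ by (L2), and $a-a'$ and $b-b'$ lie in $W_0$. By \eqref{eq:constant}, the classes $\gamma\iota(c)$ with $\gamma\ne1$ vanish at $w_v$ for $v\in Q$. So for $\gamma\ne1$, the coefficient of $\gamma$ in $\theta(N,\Pi)+\theta(N',\Pi')$ is
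\[
\langle a,\gamma\iota(b-b')\rangle_{w_\ell}+\sum_{v\in Q}\langle a-a',\gamma\xi\rangle_{w_v}.
\]
By \eqref{eq:constant} and reciprocity, the last sum equals
\[
\langle\iota(a-a'),\gamma\xi\rangle_Q=\langle\gamma\iota(a-a'),\xi\rangle_{\{\ell\}}.
\]
Using (L3), we conclude that
\begin{equation}\label{eq:difference}
\theta(N,\Pi)+\theta(N',\Pi')\in\lambda_{T_1}(b-b')+\lambda_{T_2}(a-a')+\F_2\cdot1.
\end{equation}

Call $N$ \emph{exceptional} if $\beta_j(\theta(N,\Pi))>\delta$ for some plane $\Pi$ of this type and some $j\le\kappa$. For each exceptional $N$, choose such $\Pi$ and $j$. Sort these $N$ into $2\kappa$ groups according to $j$ and $\left(\frac N\ell\right)$.

If $N$ and $N'$ lie in the same group, then the left side of \eqref{eq:difference} has $\beta_j>\delta^2$ by Lemma \ref{lem:bias} (1). By Lemma \ref{lem:generic} (2), this forces $a=a'$. By (L4), $N$ and $N'$ then have the same Legendre symbol at each $q\in Q_0$ with $a_q\ne0$. Lemma \ref{lem:generic} (3) now shows that a group has at most $2^{7t/8}$ elements. So the proportion of exceptional $N$ is at most $2\kappa\,2^{-t/8}$. For all other $N$, Proposition \ref{prop:criterion} gives $z_N(\Pi)\le2^{2-\kappa}+o(1)$.

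\smallskip
Combining the three cases, we find that \eqref{eq:union} is at most
\[
4^{r+2}\bigl(2^{2-\kappa}+2^{-t/2}+2\kappa\,2^{-t/8}+o(1)\bigr).
\]
This is less than $\varepsilon$ for our order of choice of the parameters. \qed

\section{Averaging over the twist class}\label{sec:average}

\subsection{Factorizations of a typical integer}

Fix $t,n\ge0$. In this section, $o(1)$ refers to $M\to\infty$. For $0\le i\le n+1$, define $Y_i$ by
\[
\log Y_i=(\log M)^{\frac12+\frac{i}{4(n+1)}}.
\]
For $0\le i\le n$, cut $(Y_i,Y_{i+1}]$ into intervals $(x,x']$ with $x'/x-1\asymp1/\log M$. A \emph{box} is a choice of one such interval $(x_i,x_i']$ for each $i$. For a box, let $J_i$ be the set of silent primes in $(x_i,x_i']$, and put $D:=M/(x_0\cdots x_n)$. By the Chebotarev theorem with its classical error term, $\sharp J_i\gg x_i/(\log M)^2$.

\begin{lem}\label{lem:sampling}
There is a probability measure on the boxes such that, uniformly for functions $f\colon\Z_{>0}\to[0,1]$,
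\[
\frac1M\sum_{m\le M}f(m)=\EE_{\mathrm{box}}\ \EE_{d\le D}\ \EE_{q_i\in J_i}\,f(dq_0\cdots q_n)+o(1).
\]
\end{lem}

\begin{proof}
Let $H_i$ be the sum of $1/q$ over the silent primes $q\in(Y_i,Y_{i+1}]$, and let $\omega_i(m)$ be the number of these primes that divide $m$. Then $H_i\to\infty$, and all the primes are $M^{o(1)}$. Expanding the sums shows that $\prod_i(\omega_i(m)/H_i)$ has mean and mean square $1+o(1)$ over $m\le M$. We may therefore insert this weight, and the left side becomes
\[
\frac1{MH_0\cdots H_n}\sum_{q_0,\dots,q_n}\ \sum_{d\le M/(q_0\cdots q_n)}f(dq_0\cdots q_n)+o(1).
\]
Within a box, $M/(q_0\cdots q_n)=(1+o(1))D$. Give the box the weight $\prod_iH_i^{-1}\sum_{q\in J_i}1/q$.
\end{proof}

\begin{lem}\label{lem:typical}
Uniformly in the box, all but $o(D)$ of the integers $d\le D$ have the following properties.
\begin{enumerate}
\item $d$ has at most $2\log\log M$ prime factors.
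\item There is a set $Q_0$ as in Definition \ref{def:config} (1).
\item Consider the distribution of the square classes on $\Sigma(d)$ of a random $q\in J_0$. It is within $o(1)$ in total variation of one in which the Legendre symbols on $\Sigma(d)\setminus S$ are uniform and independent of the classes on $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the Hardy--Ramanujan theorem. Since $H^1(S_3,V)=0$, each non-zero class in $\cE$ is non-zero at a positive density of primes with $h=2$. Almost all $d$ are divisible exactly once by at least $t+\sharp\cE$ primes from any fixed set of positive density. This proves (2).

For (3), let $u$ be a tuple of square classes on $S$, and let $k>1$ be square-free and prime to $S$. Put
\[
c_u(k):=\frac1{\sharp J_0}\sum_{q\in J_0,\ q\text{ of class }u}\Bigl(\frac qk\Bigr).
\]
By Parseval's identity and the Cauchy--Schwarz inequality, the total variation is at most $\sum_u(\sum_{k\mid d}|c_u(k)|^2)^{1/2}$. After averaging over $d$, it suffices to show that $\sum_{k\le M}|c_u(k)|/k=o(1)$.

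The conditions on $q$ are Chebotarev conditions in a fixed abelian extension of $\Q(\sqrt{\Delta_E})$ that is unramified outside $S$, while $(\frac{\cdot}{k})$ is ramified outside $S$. For $k\le(\log M)^{60}\le(\log x_0)^{120}$, the Siegel--Walfisz theorem for Hecke characters \cite{Gos70} therefore gives $c_u(k)\ll(\log M)^{-1}$.

For larger $k$, we use the bilinear estimate \cite[Lemma 2]{FI10}. For odd square-free $k,q$ and $|\alpha_q|\le1$, it gives
\[
\sum_{k\le y}\Bigl|\sum_{q\le x}\alpha_q\Bigl(\frac qk\Bigr)\Bigr|\ll xy\,(x^{-1/6}+y^{-1/6})(\log3xy)^2.
\]
Each of the $O(\log M)$ dyadic ranges of $k>(\log M)^{60}$ thus contributes $O((\log M)^{-6})$.
\end{proof}

\begin{lem}\label{lem:tight}
For every $\varepsilon>0$, there is $r$ such that $\frac1M\sum_{m\le M}\Pr(r(m,\ell)>r)\le\varepsilon$ for all large $M$.
\end{lem}

\begin{proof}
Apply Lemmas \ref{lem:sampling} and \ref{lem:typical} with $t=n=0$, and write $m=dq_0$. We have $\Sigma(m)=\Sigma(d)$, so $r(m,\ell)=r(d,q_0\ell)$ and $r(m,1)=r(d,q_0)$. For $d$ as in Lemma \ref{lem:typical}, the Legendre symbols of $q_0\ell$ and of $q_0$ on $\Sigma(d)\setminus S$ have the same distribution up to $o(1)$. Changing a twist datum on $S$ changes the dimension by at most $c_E:=\sum_{v\in S}\dim H^1(\Q_v,V)$. Hence the mean in question is at most
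\[
\frac1M\sharp\{m\le M\mid\dim\sel_2(E^m/\Q)>r-c_E\}+o(1).
\]
Since $E(\Q)[2]=0$, Smith \cite[Theorem 1.5]{Smi22} shows that the distribution of $\dim\sel_2(E^m/\Q)$ over $0<|m|\le M$ converges to a probability distribution on $\Z_{\ge0}$. The assertion follows.
\end{proof}

\subsection{Distribution of the coranks}

\begin{thm}\label{thm:main}
For $i=0$ and $i=1$, we have $\lim_{M\to\infty}\limsup_{X\to\infty}|P_i(M,X)-\frac12|=0$.
\end{thm}

\begin{proof}
We first show that the pairs with $s(m\ell)\ge2$ are negligible. We treat $m>0$; negative $m$ are handled by replacing $E$ with $E^{-1}$.

Given $\varepsilon$, choose $r$ by Lemma \ref{lem:tight}, and then $t$ and $n$ by Theorem \ref{thm:finite}. Let $f_X(m)$ be the proportion of primes $\ell\le X$ with $r(m,\ell)\le r$ and $s(m\ell)\ge2$. Fix a box and an integer $d$ as in Lemma \ref{lem:typical}.

By property (3), all but $o(\sharp J_0)$ of the primes in $J_0$ can be partitioned into sets $\cN$ as in Definition \ref{def:config} (2). By property (1), there are only $(\log M)^{O(1)}$ tuples of square classes on $\Sigma(d)$. So, for $1\le i\le n$, all but $o(\sharp J_i)$ of the primes in $J_i$ can be partitioned into pairs $\{q_i,q_i'\}$ such that $q_iq_i'$ is a square on $\Sigma(d)$.

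Choose one set $\cN$ and one pair for each $i$. The integer $dq_1\cdots q_n$, the sets $Q_0$ and $\cN$, and the field
\[
K=\Q\bigl(\sqrt{q_1q_1'},\dots,\sqrt{q_nq_n'}\bigr)
\]
form a $(t,n)$-configuration. Up to squares, its members are the products of $d$ with one element of $\cN$ and one prime from each pair. For fixed $M$, only finitely many configurations arise. Theorem \ref{thm:finite} and Lemma \ref{lem:sampling} therefore give
\[
\limsup_{X\to\infty}\frac1M\sum_{m\le M}f_X(m)\le\varepsilon+o(1).
\]
Adding the bound of Lemma \ref{lem:tight} and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:zero}
\lim_{M\to\infty}\limsup_{X\to\infty}\sum_{i\ge2}P_i(M,X)=0.
\end{equation}

It remains to determine the parity. By \cite[Theorem 1.4]{DD10}, $(-1)^{s(d)}$ is the root number $\omega(E^d)$. For $v\notin S$, the local root number $\omega_v(E^d)$ is the Hilbert symbol $(d,-1)_v$. By the product formula,
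\begin{equation}\label{eq:root}
\omega(E^d)=-\operatorname{sgn}(d)\prod_{v\in S,\ v\ne\infty}\omega_v(E^d)\,(d,-1)_v.
\end{equation}
The product depends only on the square classes of $d$ at the finite places of $S$. Positive and negative $m$ have the same limiting distribution among these classes. So the mean of $\omega(E^{m\ell})$ over $0<|m|\le M$ tends to zero, uniformly in $\ell$. Together with \eqref{eq:zero}, this proves the theorem.
\end{proof}

\begin{cor}\label{cor:main}
Let $\varepsilon>0$. For all $m$ outside a set of density zero, the primes $\ell$ with $s(m\ell)\le1$ have upper density at least $1-\varepsilon$.
\end{cor}

\begin{proof}
Let $\underline\delta(m)$ be the lower density of the primes $\ell$ with $s(m\ell)\ge2$. A finite sum of lower limits is at most the lower limit of the sum. So \eqref{eq:zero} shows that the mean of $\underline\delta(m)$ over $0<|m|\le M$ tends to zero. Now apply Markov's inequality.
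\end{proof}

\begin{rem}
We obtain only the upper density because the few exceptional members of a configuration may vary with $X$. For the same reason, the argument does not identify any particular $m$ for which the conclusion holds.
\end{rem}

\section{An example}\label{sec:example}

Let $E$ be the curve $y^2+y=x^3-x^2$ of conductor $11$. It has good supersingular reduction at $2$, so \eqref{eq:S3} holds. In \cite[\S5.2]{Ada26}, it is shown that $s(\ell)=1$ for an explicit set of primes of density $1/8$.

Let $m$ be prime to $11$. The factor of \eqref{eq:root} at $11$ for $d=m\ell$ is $-\left(\frac{m\ell}{11}\right)$, so $\omega(E^{m\ell})=-1$ for exactly half of the primes $\ell$. By Corollary \ref{cor:main} and \cite{OAI26a}, for almost all such $m$ there are arbitrarily large $X$ with the following property. At least $49\%$ of the twists of $E^m$ by primes $\ell\le X$ have rank zero, at least $49\%$ have rank one, and all of these have finite Tate--Shafarevich group.

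\end{document}
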